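\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{bm}
\newcommand{\s}{\mathrm{S}}
\newcommand{\vf}{\vec{\bm f}\,}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\E}{\mathscr{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Comparison of unstable higher Toda brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55Q35; Secondary 55Q05, 55P40}
\keywords{Unstable higher Toda bracket, Coextension, Filtered space, Iterated mapping cone}

\begin{abstract}
We prove that the two unstable $n$-fold Toda brackets of H.~\=Oshima and K.~\=Oshima are equal for every $n\ge3$, and that they equal the bracket defined by coherent cubes of null homotopies. Up to an explicit sign, Cohen's bracket is carried into this bracket by $n-2$ suspensions and equals it in a metastable range. Both the number $n-2$ and the range are best possible. We give corresponding results for Gershenson's bracket, and show that the twelve systems of \=Oshima and \=Oshima amount to exactly five.
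\end{abstract}
\maketitle

\section{Introduction}

Toda's $3$-fold bracket \cite{T} has been extended to longer sequences of maps in several ways. Gershenson \cite{G} used iterated mapping cones, Cohen \cite{C} used filtered spaces, and other authors used systems of higher homotopies \cite{S,W,BM,BB,BBG}. For spaces, as opposed to spectra, the resulting brackets are not all the same. In this paper we determine how a number of them are related.

Let $n\ge3$, and let $\vf=(f_n,\dots,f_1)$ be a sequence of pointed maps $f_i:X_i\to X_{i+1}$ of well-pointed spaces. \=Oshima and \=Oshima \cite{OO1} attached to $\vf$ twelve subsets $\{\vf\}^{(\star)}$ of $[\Sigma^{n-2}X_1,X_{n+1}]$. They proposed $\{\vf\}^{(aq\ddot s_2)}$ and $\{\vf\}^{(\ddot s_t)}$ as candidates for the standard bracket. They proved that these two sets are the classical bracket if $n=3$, and that in general they become equal after composition with the group $\E(\Sigma^{n-2}X_1)$ of self homotopy equivalences. They also gave inclusions of both sets into Cohen's bracket $\langle\vf\rangle$ and into $\{\vf\}^{(q)}$, their version of Gershenson's bracket. They left open whether any of their brackets is a previously known one when $n\ge4$. The two candidates are still treated as different systems in the sequels \cite{OO2,OO3}.

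Set $\epsilon_n=(-1)^{(n-2)(n-3)/2}$. For $\varphi:X_1\to X_2$, write $\varphi\sim f_1$ if the conditions $h\circ\varphi\simeq*$ and $h\circ f_1\simeq*$ are equivalent for every map $h$ out of $X_2$. We prove the following for every $n\ge3$.
\begin{enumerate}
\item[(1.1)] $\{\vf\}^{(aq\ddot s_2)}=\{\vf\}^{(\ddot s_t)}$. We denote this set by $\{\vf\}$.
\item[(1.2)] $\{\vf\}$ equals the cubical Toda bracket of $\vf$ (Definition \ref{d:cube}).
\item[(1.3)] With no hypothesis on the spaces,
\[
\{\vf\}\subset\epsilon_n\langle\vf\rangle,\qquad
\Sigma^{n-2}\big(\epsilon_n\langle\vf\rangle\big)\subset(-1)^n\{\Sigma^{n-2}\vf\}.
\]
The sign $\epsilon_n$ cannot be changed. Fewer than $n-2$ suspensions do not suffice, even if $\{\vf\}$ is assumed to be non-empty.
\item[(1.4)] Let $c\ge2$. If $X_2,\dots,X_n$ are $(c-1)$-connected and $X_i$ is a CW complex with
\[
\dim X_i\le 2c-\max\{2,n-i\}\qquad(1\le i\le n-1),
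\]
then $\{\vf\}=\epsilon_n\langle\vf\rangle$. When $c\ge3^n$, this becomes false if any one of the $n-1$ bounds is raised by one.
\item[(1.5)] Set $G(\vf)=\bigcup_{\varphi\sim f_1}\{f_n,\dots,f_2,\varphi\}\circ\E(\Sigma^{n-2}X_1)$. Then
\[
G(\vf)\subset\{\vf\}^{(q)},\qquad \Sigma\{\vf\}^{(q)}\subset G(\Sigma\vf).
\]
Let $a\ge1$ and $c\ge2$. If $X_2$ is $(c-1)$-connected and $X_1$ is an $(a-1)$-connected CW complex with $\dim X_1<a+c$, then $\{\vf\}^{(q)}=G(\vf)$. This bound is best possible.
\item[(1.6)] The twelve $n$-fold brackets of \cite{OO1} give exactly five different operations if $n\ge4$, and exactly three if $n=3$. Problem 5.6 of \cite{OO1} has a negative answer.
\end{enumerate}

The first inclusion in (1.3) is \cite[Theorem 6.5.1]{OO1} with a corrected sign; see Remark \ref{r:sign}. The other results closest to ours are as follows. The description of $\{\vf\}^{(\ddot s_t)}$ by repeated extensions and coextensions is the main theorem of \cite{OO3}. We derive it again, since we need a more precise form. Kharoof \cite{K} identified the cubical bracket with a recursively defined obstruction to rectification (cf.\,\cite{BBS}), so (1.2) links the brackets of \cite{OO1} with that theory. In a triangulated category, Christensen and Frankland \cite[\S5]{CF} showed that the inductive definitions agree up to sign with Shipley's version \cite{Sh} of Cohen's definition. Their result is the stable counterpart of (1.3) and (1.4). We do not make a direct comparison with the definitions in \cite{S,W,BM,MO}.

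Section 2 contains lemmas on mapping cones. In Section 3 we prove (1.1) and (1.2). Sections 4 and 5 give the inclusions and equalities in (1.3)--(1.5). In Section 6 we show that these are sharp and prove (1.6).

\section{Preliminaries}

Spaces are well-pointed, maps and homotopies are pointed, and \emph{equivalence} means homotopy equivalence. We keep the conventions of \cite{OO1}. Thus $I$ is based at $1$, $CX=X\wedge I$, $\Sigma^kX=X\wedge\s^k$, and $u:A\to Y$ has the cofibre sequence $Y\xrightarrow{i_u}C_u\xrightarrow{q_u}\Sigma A$. Iterated suspensions are identified without permuting coordinates. The map $-1$ of a suspension reverses a suspension coordinate, and $-\alpha=\alpha\circ(-1)$. It commutes up to homotopy with suspended maps. We often omit the symbol $\circ$.

A \emph{pair} $(B,A)$ is an inclusion $j:A\subset B$ which is a free cofibration. A map of pairs $e$ induces a map $\hat e$ of quotients. An equivalence $B\to B'$ under $A$ has a homotopy inverse under $A$ \cite[Proposition 2.1]{OO1}. Suspensions of pairs are pairs. If $v:B\to Y$ and $u=v|_A$, then $(C_v,C_u)$ is a pair with quotient $\Sigma(B/A)$ \cite[Proposition 2.2, Corollary 2.3, Lemma B.5]{OO1}.

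The collapse $\pi:B\cup CA\to B/A$ is an equivalence. The \emph{connecting map} is $\delta_{B,A}=q_j\pi^{-1}:B/A\to\Sigma A$ (see \cite[Lemma B.1]{OO1}). It is natural for maps of pairs, and
\begin{equation}\label{e:delta}
\delta_{C_u,Y}\simeq-\Sigma u,\qquad \delta_{\Sigma^mB,\Sigma^mA}\simeq(-1)^m\Sigma^m\delta_{B,A}.
\end{equation}
The last sign arises because the cone coordinate passes $m$ suspension coordinates.

A homotopy $J:bu\simeq u'a$ defines Puppe's map $\Phi=\Phi(u,u',a,b;J):C_u\to C_{u'}$. It extends $b$, satisfies $\hat\Phi\simeq\Sigma a$, and is an equivalence if $a$ and $b$ are (\cite{P}, \cite[Proposition 3.3]{OO1}).

Given $\gamma:K\to A$, $u:A\to Y$ and $H:u\gamma\simeq*$, the extension $[u,H,\gamma]:C_\gamma\to Y$ is $u$ on $A$ and $H$ on $CK$. The coextension $(u,H,\gamma):\Sigma K\to C_u$ sends $x\wedge\bar t$ to $\gamma(x)\wedge(1-2t)$ for $t\le\frac12$ and to $H(x,2t-1)$ for $t\ge\frac12$. We have
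\begin{equation}\label{e:coext}
q_u\circ(u,H,\gamma)\simeq-\Sigma\gamma,\qquad [u,H,\gamma]\cup C1_A\simeq(u,H,\gamma)\circ\pi,
\end{equation}
the second relation being \cite[Lemma 4.5]{OO1}. Let $\Co(u,\gamma)\subset[\Sigma K,C_u]$ be the set of classes of all these coextensions.

\begin{lemma}\label{l:nat}
The set $\Co(u,\gamma)$ depends on $\gamma$ only through its homotopy class. If $\Phi=\Phi(u,u',a,b;J)$ and $b$ is an equivalence, then $\Phi\circ\Co(u,\gamma)=\Co(u',a\gamma)$.
\end{lemma}
\begin{proof}
The map $-(u,H,\gamma)$ is Puppe's map from the mapping cone of $K\to*$ to $C_u$. Hence \cite[Proposition 3.3(4),(5)]{OO1} gives the first assertion, and shows that the class of $(u,H,\gamma)$ depends only on the class of $H$ relative to its ends. By \cite[Proposition 3.3(1)(d)]{OO1}, $\Phi\circ(u,H,\gamma)\simeq(u',H',a\gamma)$, where $H'$ is the reverse of $J(\gamma\times1_I)$ followed by $bH$. Since $b$ is an equivalence, $H\mapsto H'$ is a bijection on classes of null homotopies.
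\end{proof}

The next lemma refines \cite[Lemma 5.3]{OO1} by controlling the map of quotients.

\begin{lemma}\label{l:key}
Let $(B,A)$ be a pair, $v:B\to Y$ a map, $u=v|_A$, and $w:B/A\to L$ an equivalence. Suppose that $\gamma:L\to C_u$ satisfies $\gamma w\pi\simeq v\cup C1_A$. Then there is an equivalence $b:C_v\to C_\gamma$ under $C_u$ with $\hat b\simeq\Sigma w$.
\end{lemma}
\begin{proof}
Set $h=v\cup C1_A:B\cup CA\to C_u$. Define $\psi:C_h\to C_v$ under $C_u$ by
\[
\psi(x\wedge t)=x\wedge t\quad(x\in B),\qquad \psi(y\wedge s\wedge t)=y\wedge(s+(1-s)t)\quad(y\in A).
\]
This map is shown to be an equivalence in the proof of \cite[Lemma 3.1]{OO1}. The formulas give $\hat\psi=\Sigma\pi$. A homotopy $h\simeq\gamma w\pi$ gives an equivalence $\Phi:C_h\to C_\gamma$ under $C_u$ with $\hat\Phi\simeq\Sigma(w\pi)$. Take $b=\Phi\psi^{-1}$, where $\psi^{-1}$ is an inverse under $C_u$.
\end{proof}

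\begin{lemma}\label{l:rot}
Let $(B,A)$ be a pair with quotient map $q$ and connecting map $\delta$. There is an equivalence $\lambda:C_\delta\to\Sigma B$ under $\Sigma A$ such that $\hat\lambda\simeq1$ and $-\Sigma\gamma\in\lambda\circ\Co(\delta,q\gamma)$ for every $\gamma:K\to B$.
\end{lemma}
\begin{proof}
Define $\lambda':C_{q_j}=\Sigma A\cup C(B\cup CA)\to\Sigma B$ under $\Sigma A$ by
\[
\lambda'(x\wedge t)=x\wedge\bar t\quad(x\in B),\qquad \lambda'(y\wedge s\wedge t)=y\wedge\overline{\max\{s,t\}}\quad(y\in A).
\]
The image of $CB$ in $C_{q_j}$ is a copy of $\Sigma B$. The rest of $C_{q_j}$ consists of the squares $\{y\}\times I^2$, attached to this copy along the three sides $s=0$, $s=1$, $t=1$. So $\Sigma B$ is a deformation retract, and the retraction $\lambda'$ is an equivalence. It induces $\Sigma\pi$ on quotients. It carries the coextension of $i_j\gamma$ given by the constant homotopy to $-\Sigma\gamma$. Now compose $\lambda'$ with the equivalence $\Phi:C_\delta\to C_{q_j}$ given by $\delta=q_j\pi^{-1}$, and apply Lemma \ref{l:nat}.
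\end{proof}

\begin{lemma}\label{l:BM}
Let $c\ge2$ and $k\ge1$. Let $A$ be $(c-1)$-connected, and let $K$ be a CW complex with $\dim K\le c+k-1$.
\begin{enumerate}
\item If $u:A\to Y$ is $k$-connected, then every element of $[\Sigma K,C_u]$ lies in $\Co(u,\gamma)$ for some $\gamma:K\to A$.
\item Suppose that $K$ is $(k-1)$-connected. Let $(B,A)$ be a pair, $\theta:\Sigma K\to B/A$ an equivalence, and $\phi:T\to A$ a weak equivalence. Then there are a map $\gamma:K\to T$ and a weak equivalence $\phi':C_\gamma\to B$ which extends $\phi$ and satisfies $\hat\phi'\simeq\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The data $(\gamma,H)$ amount to a map from $K$ to the homotopy fibre $F_u$. The coextension is adjoint to the composite of this map with the natural map $F_u\to\Omega C_u$. By the Blakers--Massey theorem (see \cite[Chapter 6]{tD}), the homotopy push-out square of a $c$-connected map and a $k$-connected map is $(c+k-1)$-cartesian. Applied to $A\to CA$ and $u$, this says that $F_u\to\Omega C_u$ is $(c+k-1)$-connected.

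(2) The space $B$ is simply connected by van Kampen's theorem, so $j:A\to B$ is $k$-connected by the Hurewicz theorem. By (1), $\pi^{-1}\theta\simeq(j,H,\gamma_0)$ for some $H$ and $\gamma_0$. By Lemma \ref{l:nat} we may assume $\gamma_0=\phi\gamma$. Set $\phi'=[j\phi,H,\gamma]$. Then $\hat\phi'\simeq\pi\circ(j,H,\gamma_0)\simeq\theta$. Hence $\phi'$ is a homology isomorphism of simply connected spaces.
\end{proof}

\section{Coincidence of the two brackets}

\subsection{Towers}

\begin{defi}
Let $(Z,X_2)$ be a pair. A \emph{tower} on $Z$ for $(f_n,\dots,f_2)$ consists of pairs $(B_r,A_r)$ for $2\le r\le n$ and maps as follows.
\begin{enumerate}
\item[(i)] $(B_2,A_2)=(Z,X_2)$.
\item[(ii)] For $2\le r<n$, the map $v_r:B_r\to X_{r+1}$ extends $f_r$, $u_r=v_r|_{A_r}$, and $(B_{r+1},A_{r+1})=(C_{v_r},C_{u_r})$.
\item[(iii)] $u_n:A_n\to X_{n+1}$ extends $f_n$.
\end{enumerate}
We have $B_r/A_r=\Sigma^{r-2}(Z/X_2)$. Set $\beta_{r+1}=(v_r\cup C1_{A_r})\pi^{-1}:B_r/A_r\to A_{r+1}$. The \emph{value} of the tower is the class of $u_n\beta_n$. We denote by $V(Z)\subset[\Sigma^{n-3}(Z/X_2),X_{n+1}]$ the set of all values.
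\end{defi}

A map $e_2:Z'\to Z$ under $X_2$ pulls towers back by $v_r'=v_re_r$ and $e_{r+1}=1\cup Ce_r$. Hence
\begin{equation}\label{e:pull}
V(Z)\circ\Sigma^{n-3}\hat e_2\subset V(Z').
\end{equation}

We call $Z$ a \emph{quasi cone} on $f_1$ if $Z/X_2\simeq\Sigma X_1$ and there are maps $C_{f_1}\to Z\to C_{f_1}$ under $X_2$. The second condition says that a map $h$ out of $X_2$ extends over $Z$ exactly when $hf_1\simeq*$. So quasi cones are the quasi iterated mapping cones of depth $1$ of \cite[Definition 5.1]{OO1}.

\begin{thm}\label{t:equal}
We have
\begin{gather*}
\{\vf\}^{(aq\ddot s_2)}=\{\vf\}^{(\ddot s_t)}=V(C_{f_1}),\\
\{\vf\}^{(aq)}=\{\vf\}^{(q_2)}=\bigcup V(Z)\circ\Sigma^{n-3}w^{-1},
\end{gather*}
where the union is over all quasi cones $Z$ on $f_1$ and all equivalences $w:Z/X_2\to\Sigma X_1$.
\end{thm}
\begin{proof}
We first restate \cite[Definition 6.1.1]{OO1}. A presentation of $\vf$ has an underlying tower on the quasi cone $Z=C_{2,2}$, namely $B_r=C_{r,r}$, $A_r=C_{r,r-1}$, $v_r=\overline{f_r}$, $u_n=\overline{f_n}$. Write $g_r=g_{r,r-1}$, and define the equivalence $w_r:B_r/A_r\to\Sigma^{r-1}X_1$ by $w_r\pi\simeq\omega_{r,r-1}$. Then
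\[
g_2=f_1,\qquad g_{r+1}\simeq\beta_{r+1}w_r^{-1},
\]
and the presentation represents $u_ng_n$. The data with index $(r,s)$, $s<r-1$, do not affect this element, and can always be supplied by \cite[Lemma 5.3]{OO1}.

In an $aq$- or $q_2$-presentation, $Z$, the tower and $w_2$ are arbitrary. The two kinds differ in the choice of $w_{r+1}$ for $r\ge2$.
\begin{itemize}
\item In an $aq$-presentation, $\omega_{r+1,r}=\Sigma\omega_{r,r-1}\circ q\circ\xi$, with $q$ and $\xi$ as in \cite[(5.3)]{OO1}. The formula for $\xi$ gives $\Sigma\pi\circ q\circ\xi=\pi$. Thus $w_{r+1}\simeq\Sigma w_r$.
\item In a $q_2$-presentation, $w_{r+1}\simeq\hat a_{r+1}$, where $a_{r+1}=a_{r+1,r}:B_{r+1}\to C_{g_{r+1}}$ is any equivalence under $A_{r+1}$.
\end{itemize}
The $aq\ddot s_2$- and $\ddot s_t$-presentations are the respective special cases with $Z=C_{f_1}$ and $w_2=1$. So it suffices to fix $Z$ and $w_2$, and to show that each of the two kinds yields the set $V(Z)\circ\Sigma^{n-3}w_2^{-1}$. For $aq$-presentations this is now clear.

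Lemma \ref{l:key} gives an equivalence $b_{r+1}:B_{r+1}\to C_{g_{r+1}}$ under $A_{r+1}$ with $\hat b_{r+1}\simeq\Sigma w_r$. Choosing $a_{r+1}=b_{r+1}$ at each step, we see that $q_2$-presentations yield every element of the set.

Conversely, let any $q_2$-presentation be given. We construct a second tower $(B_r',A_r,v_r')$ on $Z$, with the same $A_r$ and $u_r$, and maps $e_r:B_r'\to B_r$ under $A_r$ such that
\[
w_r\hat e_r\simeq\Sigma^{r-2}w_2.
\]
Start with $e_2=1_Z$. Given $e_r$, set
\[
v_r'=v_re_r,\qquad e_{r+1}=a_{r+1}^{-1}\circ b_{r+1}\circ(1\cup Ce_r),
\]
where $a_{r+1}^{-1}$ is an inverse under $A_{r+1}$. Then
\[
w_{r+1}\hat e_{r+1}\simeq\hat b_{r+1}\circ\Sigma\hat e_r\simeq\Sigma(w_r\hat e_r),
\]
so the induction continues. The value of the second tower is $u_n\beta_n\hat e_{n-1}\simeq u_ng_n\circ\Sigma^{n-3}w_2$. Hence $u_ng_n\in V(Z)\circ\Sigma^{n-3}w_2^{-1}$.
\end{proof}

From now on $\{\vf\}=V(C_{f_1})$. This set depends only on the homotopy classes of the $f_i$ \cite[Theorem 6.4.1]{OO1}.

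\subsection{Iterated coextensions}

A \emph{cone sequence starting at $X_j$} consists of $A_j=X_j$ and, for $j\le r<n$, extensions $u_r:A_r\to X_{r+1}$ of $f_r$, where $A_{r+1}=C_{u_r}$. We call $A_n$ a \emph{total cone} of $(f_{n-1},\dots,f_j)$. Define $p_r:A_r\to\Sigma^{r-j}X_j$ by $p_j=1$ and $p_{r+1}=\Sigma p_r\circ q_{u_r}$.

An \emph{iterated coextension} of $f:K\to X_j$ is the last term $\gamma_n:\Sigma^{n-j}K\to A_n$ of a sequence with $\gamma_j\simeq f$ and $\gamma_{r+1}\in\Co(u_r,\gamma_r)$. By \eqref{e:coext},
\begin{equation}\label{e:proj}
p_n\gamma_n\simeq(-1)^{n-j}\Sigma^{n-j}f.
\end{equation}

\begin{lemma}\label{l:add}
Let $(A_r,u_r)$ be a cone sequence starting at $X_j$, and let $\gamma_j,\dots,\gamma_n$ define an iterated coextension of $f_{j-1}$. Then there are a cone sequence $(B_r,v_r)$ starting at $X_{j-1}$ and equivalences $b_r:B_r\to C_{\gamma_r}$ under $A_r$ with $\hat b_r\simeq1$ $(j\le r\le n)$, such that
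\[
v_r|_{A_r}=u_r,\qquad v_r\cup C1_{A_r}\simeq\gamma_{r+1}\pi\qquad(j\le r<n).
\]
\end{lemma}
\begin{proof}
Let $b_j:C_{f_{j-1}}\to C_{\gamma_j}$ be Puppe's map. Given $b_r$, write $\gamma_{r+1}\simeq(u_r,H,\gamma_r)$ and set $v_r=[u_r,H,\gamma_r]\circ b_r$. By \eqref{e:coext}, $v_r\cup C1\simeq\gamma_{r+1}\hat b_r\pi\simeq\gamma_{r+1}\pi$. Lemma \ref{l:key} with $w=1$ gives $b_{r+1}$.
\end{proof}

\begin{cor}[cf.\,{\cite[Theorem 1.1]{OO3}}]\label{c:rec}
The set $\{\vf\}$ consists of the classes $u_n\gamma_n$, where $A_n$ is a total cone of $(f_{n-1},\dots,f_2)$, $\gamma_n:\Sigma^{n-2}X_1\to A_n$ is an iterated coextension of $f_1$, and $u_n:A_n\to X_{n+1}$ extends $f_n$.
\end{cor}
\begin{proof}
Such a class lies in $V(C_{f_1})$ by Lemma \ref{l:add}. Conversely, in an $\ddot s_t$-presentation (with $a_2=1$) the map $v_ra_r^{-1}$ has the form $[u_r,H,g_r]$. So $g_{r+1}\in\Co(u_r,g_r)$ by \eqref{e:coext}.
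\end{proof}

\subsection{The cubical bracket}

Up to the choice of an orientation, the following is the definition of the higher Toda bracket by cubes of null homotopies in \cite[\S4]{BB} (cf.\,\cite{BBG,K}).

\begin{defi}\label{d:cube}
A \emph{cubical system} for $\vf$ is a family of maps
\[
F_{j,i}:X_i\times I^{j-i-1}\to X_j\qquad(1\le i<j\le n+1,\ (i,j)\ne(1,n+1)),
\]
with cube coordinates $t_{i+1},\dots,t_{j-1}$, which satisfies three conditions. First, $F_{i+1,i}=f_i$. Second, $F_{j,i}(x,t)=*$ if $x=*$ or some $t_k=1$. Third,
\begin{equation}\label{e:face}
F_{j,i}(x,t)=F_{j,k}\big(F_{k,i}(x,t_{i+1},\dots,t_{k-1}),t_{k+1},\dots,t_{j-1}\big)\quad\text{if }t_k=0.
\end{equation}
Let $\Lambda$ be the union of the faces $t_k=0$ $(2\le k\le n)$ of $I^{n-1}$, with the points having a coordinate $1$ collapsed. It is an $(n-2)$-sphere. Collapsing all faces except $t_n=0$ gives an equivalence $\rho:\Lambda\to I^{n-2}/\partial I^{n-2}=\s^{n-2}$. The right sides of \eqref{e:face} for $(i,j)=(1,n+1)$ form a map $O:X_1\wedge\Lambda\to X_{n+1}$. The \emph{cubical Toda bracket} is the set of classes $O\circ(1\wedge\rho)^{-1}$ of all cubical systems.
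\end{defi}

\begin{thm}
The cubical Toda bracket of $\vf$ equals $\{\vf\}$.
\end{thm}
\begin{proof}
For a tower on $C_{f_1}$ put $B_1=X_1$, $v_1=f_1$, and
\[
F_{r+1,i}(x,t_{i+1},\dots,t_r)=v_r(x\wedge t_{i+1}\wedge\dots\wedge t_r),
\]
with $u_n$ in place of $v_r$ when $r=n$ and $i\ge2$.

Products with $I$ preserve quotient maps. By induction, therefore, $B_r$ is the quotient of $\coprod_{i\le r}X_i\times I^{r-i}$ by two kinds of relations. A point $(x,t)$ is the base point if $x=*$ or some $t_k=1$. It is identified with $(F_{k,i}(x,t_{i+1},\dots,t_{k-1}),t_{k+1},\dots,t_r)$ if $t_k=0$. The space $A_r$ has the same description with $i\ge2$. So choosing $v_r$ or $u_n$ is the same as choosing maps $F_{r+1,i}$ subject to Definition \ref{d:cube}. Thus towers on $C_{f_1}$ correspond bijectively to cubical systems.

The formula $\kappa(x,t)=x\wedge t_2\wedge\dots\wedge t_n$ defines a map $\kappa:X_1\wedge\Lambda\to B_{n-1}\cup CA_{n-1}$. It sends the face $t_n=0$ into $B_{n-1}$ and the other faces into $CA_{n-1}$. We have $\pi\kappa=1\wedge\rho$ and $O=u_n(v_{n-1}\cup C1)\kappa$. Hence $O\simeq u_n\beta_n(1\wedge\rho)$.
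\end{proof}

\section{Relations with Cohen's bracket}

We use the definition in \cite[Appendix B]{OO1}. Let $*=E_0\subset E_1\subset\cdots$ be a filtration by free cofibrations, with \emph{layers} $Q_k=E_{k+1}/E_k$. Let $d_k:Q_k\to\Sigma Q_{k-1}$ be the connecting map of $(E_{k+1}/E_{k-1},Q_{k-1})$. The space $E=E_{n-j+1}$ has \emph{type} $(f_{n-1},\dots,f_j)$ if it is given equivalences $e_k:\Sigma^kX_{n-k}\to Q_k$ $(0\le k\le n-j)$ with
\begin{equation}\label{e:type}
d_ke_k\simeq\Sigma e_{k-1}\circ\Sigma^kf_{n-k}\qquad(1\le k\le n-j).
\end{equation}
We write $q$ for the projection of a filtered space onto its top layer. The bracket $\langle\vf\rangle$ consists of the composites
\[
\Sigma^{n-2}X_1\xrightarrow{g}E\xrightarrow{h}X_{n+1},
\]
where $E$ has type $(f_{n-1},\dots,f_2)$, $qg\simeq e_{n-2}\circ\Sigma^{n-2}f_1$, and $he_0\simeq f_n$.

\begin{thm}\label{t:cohen}
\begin{enumerate}
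\item $\{\vf\}\subset\epsilon_n\langle\vf\rangle$.
\item $\Sigma^{n-2}(\epsilon_n\langle\vf\rangle)\subset(-1)^n\{\Sigma^{n-2}\vf\}$.
\item Under the hypotheses of {\rm(1.4)}, $\{\vf\}=\epsilon_n\langle\vf\rangle$.
\end{enumerate}
\end{thm}

Set $\eta_k=(-1)^{k(k+1)/2}$. Then $\eta_k=(-1)^k\eta_{k-1}$ and $\epsilon_n=(-1)^n\eta_{n-2}$.

\begin{proof}[Proof of Theorem \ref{t:cohen}(1)]
Let $A_n$ be a total cone. By restriction, its cone sequence contains one starting at $X_{n-k}$. Let $E_{k+1}\subset A_n$ be the total cone of the latter. Then $Q_k=\Sigma^kX_{n-k}$ and $E_{k+1}/E_{k-1}=\Sigma^{k-1}C_{f_{n-k}}$. By \eqref{e:delta},
\begin{equation}\label{e:dk}
d_k\simeq(-1)^k\Sigma^kf_{n-k}.
\end{equation}
So \eqref{e:type} holds with $e_k=\eta_k1$. If $u_n\gamma_n$ is as in Corollary \ref{c:rec}, then by \eqref{e:proj} we may take $g=\epsilon_n\gamma_n$ and $h=u_n$.
\end{proof}

\begin{rem}\label{r:sign}
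This is the argument of \cite[\S6.5]{OO1}, where the inclusion is stated without $\epsilon_n$. The proof of \cite[Lemma 6.5.2]{OO1} takes $d_k$ to be $-\Sigma^kf_{n-k}$, which omits the second sign in \eqref{e:delta}. Example \ref{x:sign} shows that $\epsilon_n$ is needed. We refer to the arXiv text of \cite{OO1}, and have not checked whether this point is among the corrections in \cite[Appendix C]{OO3}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:cohen}(2)]
Let $E,g,h$ define an element of $\langle\vf\rangle$. Put $X_r'=\Sigma^{n-2}X_r$ and $f_r'=\Sigma^{n-2}f_r$. For $2\le r\le n$ set
\[
R_r=\Sigma^{r-2}(E/E_{n-r})\ \supset\ L_r=\Sigma^{r-2}Q_{n-r},\qquad
\theta_r=\epsilon_r\Sigma^{r-2}e_{n-r}:X_r'\to L_r.
\]
Here $\epsilon_2=\epsilon_3=1$ and $\epsilon_{r+1}=(-1)^r\epsilon_r$. Let $\bar g_r:X_1'\to E/E_{n-r}$ be $g$ followed by the projection.

For $r<n$ consider the pair
\begin{equation}\label{e:pair}
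\big(\Sigma^{r-2}(E/E_{n-r-1}),\ \Sigma^{r-2}Q_{n-r-1}\big).
\end{equation}
Its quotient is $R_r$ and its suspension is $(R_{r+1},L_{r+1})$. Let $\delta_r:R_r\to L_{r+1}$ be its connecting map. By naturality and \eqref{e:delta}, $\delta_r|_{L_r}\simeq(-1)^r\Sigma^{r-2}d_{n-r}$. Hence \eqref{e:type} gives
\begin{equation}\label{e:theta}
\delta_r\theta_r\simeq\theta_{r+1}f_r'.
\end{equation}

We construct a cone sequence $(A_r,u_r)$ for the maps $f_r'$ starting at $X_2'$, successive coextensions $\gamma_r$ of $\gamma_2=f_1'$, and equivalences $a_r:A_r\to R_r$ such that
\[
a_r|_{X_r'}=\theta_r,\qquad a_r\gamma_r\simeq(-1)^r\Sigma^{r-2}\bar g_r.
\]
For $r=2$ take $a_2=e_{n-2}$. Suppose that $a_r$ and $\gamma_r$ are given and $r<n$. By \eqref{e:theta} and the homotopy extension property, $\theta_{r+1}^{-1}\delta_ra_r$ is homotopic to an extension $u_r$ of $f_r'$. A homotopy $\theta_{r+1}u_r\simeq\delta_ra_r$ gives an equivalence $\Phi:A_{r+1}\to C_{\delta_r}$. Set $a_{r+1}=\lambda\Phi$, where $\lambda:C_{\delta_r}\to R_{r+1}$ is given by Lemma \ref{l:rot} for the pair \eqref{e:pair}. Then $a_{r+1}$ extends $\theta_{r+1}$. Apply Lemma \ref{l:rot} to $\gamma=(-1)^r\Sigma^{r-2}\bar g_{r+1}$, and then Lemma \ref{l:nat}. We obtain
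\[
(-1)^{r+1}\Sigma^{r-1}\bar g_{r+1}\in\lambda\circ\Co(\delta_r,a_r\gamma_r)=a_{r+1}\circ\Co(u_r,\gamma_r).
\]
This provides $\gamma_{r+1}$.

Finally $R_n=\Sigma^{n-2}E$ and $\bar g_n=g$. The restriction of $(\epsilon_n\Sigma^{n-2}h)\circ a_n$ to $X_n'$ is homotopic to $f_n'$. So this map is homotopic to an extension $u_n$ of $f_n'$. Then $u_n\gamma_n\simeq(-1)^n\epsilon_n\Sigma^{n-2}(hg)$, and this class lies in $\{\Sigma^{n-2}\vf\}$ by Corollary \ref{c:rec}.
\end{proof}

For (3) we need two further results. In both we fix $i\le n$ and $c\ge2$, set $k=n-i$, and assume:
\begin{equation}\label{e:range}
\begin{gathered}
X_{i+1},\dots,X_n\text{ are $(c-1)$-connected},\\
X_j\text{ is a CW complex with }\dim X_j\le2c-\max\{2,n-j\}\quad(i\le j<n).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:lift}
Let $k\ge1$, and let $A_n$ be a total cone starting at $X_{i+1}$. If $\gamma:\Sigma^{k-1}X_i\to A_n$ satisfies $\Sigma(p_n\gamma)\simeq(-1)^{k-1}\Sigma^kf_i$, then $\gamma$ is an iterated coextension of $f_i$.
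\end{lemma}
\begin{proof}
For $i<r<n$ the space $A_r$ and the map $u_r$ are $(c-1)$-connected, and $\dim\Sigma^{r-i-1}X_i\le2c-2$. Applying Lemma \ref{l:BM}(1) for $r=n-1,\dots,i+1$, we see that $\gamma$ is an iterated coextension of some $f:X_i\to X_{i+1}$. By \eqref{e:proj}, $\Sigma^kf\simeq\Sigma^kf_i$. Since $\dim X_i\le2c-2$, Freudenthal's theorem gives $f\simeq f_i$.
\end{proof}

\begin{prop}\label{p:real}
Suppose that $X_i$ is also $(c-1)$-connected, and that $E$ has type $(f_{n-1},\dots,f_i)$. Then there are a total cone $T$ of $(f_{n-1},\dots,f_i)$ and a weak equivalence $\phi:T\to E$ with $\phi|_{X_n}=e_0$ and $q\phi\simeq(\eta_ke_k)\circ p_n$.
\end{prop}
\begin{proof}
We use induction on $k$. For $k=0$ take $\phi=e_0$. Let $k\ge1$, and let $\phi_0:A_n\to E_k$ be given by the inductive hypothesis. The complex $K=\Sigma^{k-1}X_i$ is $(c+k-2)$-connected and has dimension at most $2c+k-3$. So Lemma \ref{l:BM}(2) gives $\gamma:K\to A_n$ and a weak equivalence $\phi':C_\gamma\to E$ which extends $\phi_0$ and satisfies $\hat\phi'\simeq\eta_ke_k$.

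By naturality of connecting maps, $d_k\hat\phi'\simeq-\Sigma(q\phi_0\gamma)$. That is,
\[
\eta_k\,\Sigma e_{k-1}\circ\Sigma^kf_i\simeq-\eta_{k-1}\,\Sigma e_{k-1}\circ\Sigma(p_n\gamma).
\]
By Lemma \ref{l:lift}, $\gamma$ is an iterated coextension of $f_i$. Take $T=B_n$ and $\phi=\phi'b_n$, with $B_n$ and $b_n$ from Lemma \ref{l:add}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cohen}(3)]
Let $E,g,h$ define an element of $\langle\vf\rangle$. Take $\phi:T\to E$ from Proposition \ref{p:real} with $i=2$. Since $X_1$ is a CW complex, $\epsilon_ng\simeq\phi\gamma$ for some $\gamma$. Then $p_n\gamma\simeq(-1)^n\Sigma^{n-2}f_1$. By Lemma \ref{l:lift} with $i=1$, $\gamma$ is an iterated coextension of $f_1$. Also $h\phi$ is homotopic to an extension of $f_n$. Hence $\epsilon_nhg\simeq h\phi\gamma\in\{\vf\}$. The opposite inclusion is (1).
\end{proof}

\section{Relations with Gershenson's bracket}

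Note that $\varphi\sim f_1$ if and only if $C_\varphi$ is a quasi cone on $f_1$.

\begin{thm}\label{t:gersh}
\begin{enumerate}
\item $G(\vf)\subset\{\vf\}^{(q)}$ and $\Sigma\{\vf\}^{(q)}\subset G(\Sigma\vf)$.
\item Let $a\ge1$ and $c\ge2$. If $X_2$ is $(c-1)$-connected and $X_1$ is an $(a-1)$-connected CW complex with $\dim X_1<a+c$, then $\{\vf\}^{(q)}=G(\vf)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:sphere}
If $X_1=\s^a$ with $a\ge2$ and $X_2$ is simply connected, then $\{\vf\}^{(q)}=\bigcup\{f_n,\dots,f_2,\varphi\}$, where $\varphi$ runs over the generators of the cyclic subgroup of $\pi_a(X_2)$ generated by $f_1$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{t:gersh}]
By \cite[Theorem 6.2.1(3)]{OO1}, $\{\vf\}^{(q)}=\{\vf\}^{(aq)}\circ\E(\Sigma^{n-2}X_1)$. So by Theorem \ref{t:equal} its elements are the classes $\alpha\theta$, where $Z$ is a quasi cone on $f_1$, $\alpha\in V(Z)$, and $\theta:\Sigma^{n-2}X_1\to\Sigma^{n-3}(Z/X_2)$ is an equivalence. Taking $Z=C_\varphi$ gives the first inclusion. Now fix $Z,\alpha,\theta$ and an equivalence $w:Z/X_2\to\Sigma X_1$.

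Suspend a tower with value $\alpha$, and move the new coordinate in front of the cone coordinates. The result is a tower on $\Sigma Z$ for $(\Sigma f_n,\dots,\Sigma f_2)$. Its value is $\Sigma\alpha$ composed with a permutation of coordinates. Set $\varphi=\delta_{Z,X_2}w^{-1}:\Sigma X_1\to\Sigma X_2$. Lemma \ref{l:rot} gives an equivalence $C_\varphi\to\Sigma Z$ under $\Sigma X_2$. Since $\Sigma Z$ is a quasi cone on $\Sigma f_1$, we have $\varphi\sim\Sigma f_1$. By \eqref{e:pull}, $\Sigma(\alpha\theta)\in G(\Sigma\vf)$. This proves (1).

Under the hypotheses of (2), Lemma \ref{l:BM}(2) gives $\varphi:X_1\to X_2$ and a weak equivalence $e:C_\varphi\to Z$ under $X_2$ with $\hat e\simeq w^{-1}$. From $ei_\varphi f_1\simeq*$ we get $i_\varphi f_1\simeq*$. So there are maps $C_{f_1}\to C_\varphi\to Z\to C_{f_1}$ under $X_2$, and $\varphi\sim f_1$. By \eqref{e:pull}, $\alpha\theta\in G(\vf)$.
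\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sphere}]
The kernel of $\pi_a(X_2)\to\pi_a(C_\varphi)$ is generated by $\varphi$. So $\varphi\sim f_1$ exactly when the two classes generate the same subgroup. Moreover $\E(\Sigma^{n-2}X_1)=\{\pm1\}$, and $-\{f_n,\dots,f_2,\varphi\}\subset\{f_n,\dots,f_2,-\varphi\}$ by \eqref{e:pull}.
\end{proof}

\section{Examples and the twelve brackets}

All the $X_i$ in this section are finite CW complexes. Unless stated otherwise, $n\ge3$ is arbitrary. We compute $\{\vf\}$ by Corollary \ref{c:rec}, using two simple facts. If $u:A\to Y$ is the constant map, then a coextension of $\gamma$ is the sum in $[\Sigma K,Y\vee\Sigma A]$ of $-\Sigma\gamma$ and a map into $Y$. If $Y=*$, it is $-\Sigma\gamma$.

\subsection{The number of suspensions}

\begin{exam}\label{x:susp}
There is $\vf$ such that $\{\vf\}\ne\emptyset$ and some $g\in\langle\vf\rangle$ satisfies $\pm\Sigma^\ell g\notin\{\Sigma^\ell\vf\}$ for all $\ell\le n-3$.
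\end{exam}
\begin{proof}
Let $a\ge n$ be even and set $K=\Sigma^a\mathbb RP^a$. For a stable map $\alpha:L\to\s^a$ with $L$ $a$-connected, let $\chi(\alpha)\in H^{2a}(L;\mathbb F_2)$ be given by $Sq^{a+1}$ on the bottom class of the mapping cone. This invariant is additive in $\alpha$ and natural in $L$. It vanishes on an actual map $L\to\s^a$, since $Sq^{a+1}$ is zero on $H^a$ of a space. It also vanishes when $L=\s^{2a}$, since $Sq^{a+1}=Sq^1Sq^a$.

Consider the vector bundle over $\Sigma\mathbb RP^a$ whose clutching function is the reflection map $\mathbb RP^a\to SO(a+1)$. Its class $w_{a+1}$ is non-zero, because $\mathbb RP^a\to SO(a+1)\to\s^a$ has non-zero degree mod $2$. Its Thom space is the mapping cone of a map $\psi:\Sigma K\to\s^{a+1}$, familiar from \cite{KP}. Thus $\chi(\psi)\ne0$.

Let $E=\s^a\cup_{[\iota,\iota]}e^{2a}$ be the $2a$-skeleton of James's model of $\Omega\s^{a+1}$ \cite{J}. Let $\mu:\Sigma E\to\s^{a+1}$ be adjoint to the inclusion. By cellular approximation, $\psi\simeq\mu\circ\Sigma g$ for some $g:K\to E$. Set
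\[
X_1=\Sigma^{a-n+2}\mathbb RP^a,\quad X_2=\s^{2a-n+2},\quad X_3=\s^{a-n+3},\quad X_{n+1}=E,
\]
and $X_j=*$ for $4\le j\le n$. Let $f_1$ be a desuspension of $qg:K\to\s^{2a}$, let $f_n$ be the inclusion, and let the other maps be constant. Since $\Sigma[\iota,\iota]=0$, the space $E$ has type $(f_{n-1},\dots,f_2)$. So $g\in\langle\vf\rangle$. Clearly $\{\vf\}\ne\emptyset$.

For the sequence $\Sigma^{n-3}\vf$ we have $A_3=\s^a\vee\s^{2a}$. The map $\gamma_3$ is the sum of a map $K\to\s^{2a}$ and a map $\zeta:K\to\s^a$, and $\gamma_n\simeq\pm\Sigma^{n-3}\gamma_3$. Let $\alpha\in\{\Sigma^{n-3}\vf\}$. Then the stable class $\mu\alpha$ is the sum of a multiple of $\zeta$ and a class which factors through $\s^{2a}$. Hence $\chi(\mu\alpha)=0$, and $\alpha\ne\pm\Sigma^{n-3}g$. The cases $\ell<n-3$ follow from $\Sigma\{\vf\}\subset(-1)^n\{\Sigma\vf\}$ \cite[Theorem 6.3.1]{OO1}.
\end{proof}

\subsection{The sign and the range}

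In this subsection cohomology has coefficients $\mathbb F_3$. Fix $k\ge1$. Filter $W=\mathbb CP^{3^k}$ by $W_l=\mathbb CP^{3^l-1}$ $(0\le l\le k)$ and $W_{k+1}=W$. Let $P_l=W_{l+1}/W_l$, with connecting maps $\partial_l:P_l\to\Sigma P_{l-1}$. The bottom class of $P_l$ is $x^{3^l}$, where $x$ generates $H^2(W)$, and $P_k$ is a sphere. For $N>k$ set
\[
Y_l=\Sigma^{N-l}P_l,\qquad\varphi_l=\Sigma^{N-l}\partial_l:Y_l\to Y_{l-1}.
\]
Then $\Sigma^NW$ has type $(\varphi_1,\dots,\varphi_k)$, with $e_l=(-1)^{Nl}1$. Let $\Theta$ be the composite $\mathcal P^{3^{k-1}}\cdots\mathcal P^3\mathcal P^1$ of reduced powers.

\begin{lemma}\label{l:rigid}
Let $*=U_0\subset\dots\subset U_{k+1}=U$ be a filtered space. Suppose that its layers are identified with $\Sigma^MP_l\vee D_l$ by equivalences, where the $D_l$ are CW complexes of dimension less than $M$, and that $d_l$ becomes $(\pm\Sigma^M\partial_l)\vee*$. Then $H^{M+2\cdot3^l}(U)$ has a generator $z_l$ corresponding to $x^{3^l}$, and $\Theta z_0=\kappa z_k$, where $\kappa=\pm1$ depends only on $k$, $M$ and the given signs.
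\end{lemma}
\begin{proof}
From degree $M$ on, the cohomology of the layers lies in degrees of one parity, and different layers occupy different degrees. So $H^{M+2\cdot3^l}$ of any subquotient containing the $l$-th layer is identified with that of the layer. This defines $z_l$.

Write $\mathcal P^{3^{l-1}}z_{l-1}=\kappa_lz_l$. The coefficient can be computed in $\Sigma(U_{l+1}/U_{l-1})$, and hence, by Lemma \ref{l:rot}, in the mapping cone of $\pm\Sigma^M\partial_l$. Changing the sign of this map changes the sign of $\kappa_l$. For $U=\Sigma^MW$ we have $\kappa_l=1$, since $\mathcal P^{3^{l-1}}x^{3^{l-1}}=x^{3^l}$.
\end{proof}

\begin{exam}\label{x:sign}
There is $\vf$ such that $\{\vf\}\ne\emptyset$ and $\langle\vf\rangle\cap-\langle\vf\rangle=\emptyset$.
\end{exam}
\begin{proof}
Take $k=n-2$ and $N$ large, and set $D=N+2\cdot3^k$. Let $\vf$ be the sequence
\[
Y_k\xrightarrow{\varphi_k}\cdots\xrightarrow{\varphi_1}Y_0\ \subset\ \Sigma^NW\xrightarrow{q}\Sigma^NP_k=\s^D.
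\]
Then $\Sigma^{n-2}X_1=\s^D=X_{n+1}$. For large $N$, Proposition \ref{p:real} applies to $(\varphi_1,\dots,\varphi_k)$ and $\Sigma^NW$. It gives a total cone $B_{n-1}$ of $(f_{n-2},\dots,f_1)$ and an extension $v_{n-1}:B_{n-1}\to X_n$ of $f_{n-1}$. The subspace $A_{n-1}$ has the homotopy type of a CW complex of dimension less than $D$. So $f_nu_{n-1}\simeq*$, and the tower can be completed. Thus $\{\vf\}\ne\emptyset$.

Let $E,g,h$ define any element of $\langle\vf\rangle$. The space $U=C_g/E_1$, filtered by $U_l=E_{l+1}/E_1$ for $l\le k$, satisfies Lemma \ref{l:rigid} with $M=N+1$. The signs, and hence $\kappa$, do not depend on $E,g,h$. Set
\[
\delta=\Sigma e_0^{-1}\circ\delta_{C_g,E_1}:U\to\Sigma^{N+1}W.
\]
By \eqref{e:type}, $\delta$ is the inclusion on the lowest layer. So $\delta^*z_0=z_0$, and applying $\Theta$ gives $\delta^*z_k=\kappa z_k$. On the other hand, naturality for $(C_g,E_1)\to(C_g,E)$ gives $\Sigma f_n\circ\delta\simeq(-\Sigma(hg))\circ q$. Hence $\deg(hg)\equiv-\kappa\pmod3$. So all elements of $\langle\vf\rangle$ have the same non-zero degree mod $3$.
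\end{proof}

\begin{exam}\label{x:range}
Let $c\ge3^n$ and $1\le i\le n-1$. There is $\vf$ with $\{\vf\}\ne\epsilon_n\langle\vf\rangle$ which satisfies all the hypotheses of (1.4), except that $\dim X_i$ exceeds its bound by one.
\end{exam}
\begin{proof}
Spaces which are not specified are points, and maps which are not specified are constant.

First let $i=1$. Take $X_1=\s^{2c-n+2}$, $X_{n-1}=X_n=\s^c$, and $X_{n+1}=E=\s^c\vee\s^{c+1}$, with $f_n$ the inclusion. The Whitehead product $[\iota_c,\iota_{c+1}]$ lies in $\langle\vf\rangle$. For an element $u_n\gamma_n$ of $\{\vf\}$ we have $A_{n-1}=\s^c$ and $A_n=E$, and $\gamma_n$ is the sum of a map into $\s^c$ and a suspended map into $\s^{c+1}$. Now $\pi_{c+1}(E)=\pi_{c+1}(\s^c)\oplus\pi_{c+1}(\s^{c+1})$, and composition with a suspension is additive. So $u_n\gamma_n$ lies in $\pi_{2c}(\s^c)\oplus\pi_{2c}(\s^{c+1})$. This subgroup does not contain $\pm[\iota_c,\iota_{c+1}]$.

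In the remaining cases $X_1=*$, and we show that $\langle\vf\rangle\ne\emptyset=\{\vf\}$.

Next let $i=n-1$. Take $X_n=X_{n+1}=\s^c\vee\s^c$ and $f_n=1$. Let $f_{n-1}:\s^{2c-1}\to X_n$ be the Whitehead product of the two inclusions. Since $\Sigma f_{n-1}\simeq*$, the space $X_n\vee\s^{2c}$ has type $(f_{n-1},\dots,f_2)$, and so $\langle\vf\rangle\ne\emptyset$. But $f_nf_{n-1}\not\simeq*$, so $\{\vf\}=\emptyset$.

Finally let $2\le i\le n-2$. Set $k=n-i$ and $N=2c+1-2\cdot3^k$, so that $N>c+n$. Take
\[
X_n=Y_0\vee\s^c,\qquad X_{n-1}=Y_1\vee\s^c,\qquad X_{n-l}=Y_l\quad(2\le l\le k).
\]
For $1\le l\le k$ let $f_{n-l}$ be $\varphi_l$, extended by the constant map on $\s^c$. Then $\dim X_i=2c+1-k$, while $\dim X_{n-l}\le2c-1-l$ for $1\le l<k$. Let $\omega$ be the attaching map of the top cell of $\Sigma^NW$, and set
\[
X_{n+1}=E=(\Sigma^NW_k\vee\s^c\vee\s^{c+1})\cup_{\omega+[\iota_c,\iota_{c+1}]}e^{2c+1},
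\]
with $f_n$ the inclusion. Filter $E$ like $\Sigma^NW$, putting $\s^c$ in $E_1$ and $\s^{c+1}$ in $E_2$. The Whitehead product suspends to zero, so $E$ has type $(f_{n-1},\dots,f_2)$ and $\langle\vf\rangle\ne\emptyset$. If $y\in H^c(E)$ and $y'\in H^{c+1}(E)$ are generators, then $yy'=\pm z_k=\pm\Theta z_0$ by Lemma \ref{l:rigid}.

Suppose that $f_n$ extends to a map $u_n:A_n\to E$ on a total cone. By \eqref{e:dk}, Lemma \ref{l:rigid} applies to $A_n$. Since $u_n^*z_0=z_0$, we get $u_n^*y\cdot u_n^*y'=\pm\Theta z_0\ne0$. But $A_n=X_n\cup CA_{n-1}$, the class $u_n^*y'$ vanishes on $X_n$, and $u_n^*y$ vanishes on the cone. So their product is zero, a contradiction.
\end{proof}

\subsection{The twelve brackets}

Problem 5.6 of \cite{OO1} asks whether every quasi cone on $f_1$ is equivalent to $C_{f_1}$ under $X_2$. The next example answers it, and shows that the bound in Theorem \ref{t:gersh}(2) is sharp.

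\begin{exam}\label{x:prod}
Let $a\ge1$, $c\ge2$, $X_1=\s^a\vee\s^{a+c}$, $X_2=\s^c$ and $f_1=*$. Then $Z=\s^c\times\s^{a+1}$ is a quasi cone on $f_1$, and $Z\not\simeq C_{f_1}$. Moreover $f_1$ is the first map of a sequence with $\{\vf\}^{(aq)}\not\subset G(\vf)$.
\end{exam}
\begin{proof}
We have $Z/X_2\simeq\Sigma X_1$, and $X_2$ is a retract of both $Z$ and $C_{f_1}$. So $Z$ is a quasi cone. It has a non-trivial cup product, whereas $C_{f_1}$ is a wedge of spheres.

Let $f_2$ be the inclusion into $X_3=Z$. Set $X_j=*$ for $4\le j\le n$ and $X_{n+1}=\Sigma^{n-3}(Z/X_2)$. If $n=3$, let $f_3$ be the quotient map. Take the tower on $Z$ with $v_2=1_Z$ and $u_n=\Sigma^{n-3}\pi$. Then $\beta_3=\pi^{-1}$. For $3\le r<n$ the space $B_r$ is contractible, so $\beta_{r+1}=\delta_{B_r,A_r}$ is an equivalence. Hence $\{\vf\}^{(aq)}$ contains an equivalence.

On the other hand $\varphi\sim*$ implies $\varphi\simeq*$, so $G(\vf)=\{\vf\}\circ\E(\Sigma^{n-2}X_1)$. Every element of $\Co(f_2,*)$ factors through a map $\zeta:\Sigma X_1\to Z$. Such a map kills the top cohomology class, which is a product. Every element of $\{\vf\}$ factors through some $\pm\Sigma^{n-3}\zeta$. So $G(\vf)$ contains no equivalence.
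\end{proof}

\begin{exam}\label{x:hopf}
For $n\ge4$ there is $\vf$ with $\{\vf\}\circ\E(\Sigma^{n-2}X_1)\not\subset\{\vf\}^{(aq)}$.
\end{exam}
\begin{proof}
Let $d\ge n$ be even. Take $X_2=\s^{d-n+2}$ and $X_1=X_2\vee\s^{2d-n+1}$, with $f_1$ the projection. Set $X_3=\dots=X_n=*$ and $X_{n+1}=\s^d$. In a tower on any $Z$, we have $\beta_n\simeq\pm\Sigma^{n-3}\delta_{Z,X_2}$, and $u_n$ is an arbitrary self map of $\s^d$. So every element of $\{\vf\}^{(aq)}$ is a suspension, and $\Sigma^{n-2}f_1\in\{\vf\}$. Compose $\Sigma^{n-2}f_1$ with the self equivalence $(\iota_d,\ \iota_{2d-1}+[\iota_d,\iota_d])$ of $\s^d\vee\s^{2d-1}$. The result has Hopf invariant $\pm2$ on $\s^{2d-1}$, so it is not a suspension.
\end{proof}

\begin{thm}
Let $n\ge4$. The twelve symbols of \cite{OO1} fall into the five classes
\begin{gather*}
\mathrm I=\{aq\ddot s_2,\ \ddot s_t,\ \dot s_t,\ s_t\},\qquad
\mathrm{II}=\{aqs_2,\ aq\dot s_2\},\\
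\mathrm{III}=\{qs_2,\ q\dot s_2,\ q\ddot s_2\},\qquad
\mathrm{IV}=\{aq,\ q_2\},\qquad \mathrm V=\{q\},
\end{gather*}
and symbols in one class define the same bracket. The inclusions between different classes which hold for all $\vf$ of length $n$ are exactly
\[
\mathrm I\subset\mathrm{II}\subset\mathrm{III}\subset\mathrm V,\qquad \mathrm{II}\subset\mathrm{IV}\subset\mathrm V
\]
and their composites. For $n=3$ there are exactly three different brackets, those with $\star=aq\ddot s_2$, $qs_2$ and $q$.
\end{thm}
\begin{proof}
The equalities and inclusions follow from Theorem \ref{t:equal} and \cite[(6.1.1), Theorem 6.2.1]{OO1}. The latter theorem also shows that II is $\{\vf\}\circ\Sigma^{n-3}\E(\Sigma X_1)$ and that III is $\{\vf\}\circ\E(\Sigma^{n-2}X_1)$.

In particular II contains $-\{\vf\}$. So $\mathrm{II}\not\subset\mathrm I$ by Example \ref{x:sign} and Theorem \ref{t:cohen}(1). Examples \ref{x:prod} and \ref{x:hopf} give $\mathrm{IV}\not\subset\mathrm{III}$ and $\mathrm{III}\not\subset\mathrm{IV}$. Any further inclusion would contradict one of these three facts.

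For $n=3$, \cite[Theorems 6.2.1 and 6.6.1]{OO1} leave only the three brackets named. Examples \ref{x:sign} and \ref{x:prod} distinguish them.
\end{proof}

\end{document}
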